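\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,plainpages,urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Centralizers of twists and the Johnson kernel]
{Centralizers of twists and the first Betti number of the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dimca and Papadima that the Johnson kernel has finite
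first Betti number. It works in every genus at least $3$, and it also shows that the Torelli group
acts unipotently on the first rational homology of the Johnson kernel. The key fact is that
a power of a separating twist is a product of commutators in its own centralizer.
The argument uses neither the symplectic group nor the finite generation of the Torelli group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $\G_g$ be the mapping class group of the closed oriented surface $\Sigma_g$ of genus $g$.
The classes acting trivially on $H_1(\Sigma_g,\Z)$ form the {\em Torelli group} $T_g$, and the
Dehn twists about separating simple closed curves generate the {\em Johnson kernel}
$K_g\subseteq T_g$. Both subgroups are normal in $\G_g$. For $g\ge 3$, Johnson \cite{J0, J2}
established an exact sequence
\begin{equation}
\label{eq:john}
1\to K_g \longrightarrow T_g \longrightarrow A_g \to 1\, ,
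\end{equation}
in which $A_g$ is a finitely generated abelian group. Since $A_g$ is infinite, there is no formal
reason for $K_g$ to have any finiteness property. Nevertheless, Dimca and Papadima \cite{DP}
discovered that its first Betti number is finite for $g\ge 4$. The purpose of this note is to give an
elementary proof of their theorem, in the following form.

\begin{thm}
\label{thm:main}
Let $g\ge 3$. Then $\dim_{\Q} H_1(K_g,\Q)<\infty$, and $T_g$ acts unipotently on this space.
Moreover, every group lying between $K_g$ and $T_g$ has finite first Betti number.
\end{thm}

The bound on the genus is sharp: by Mess \cite{Me}, $K_2=T_2$ is free of infinite rank.

\subsection{Finiteness properties of the Johnson kernel} \label{ssi1}

The proof in \cite{DP} shows that the restricted characteristic variety of $T_g$ is finite. It rests on
Hain's work on the graded Lie algebra of $T_g$ \cite{H}, on highest weight computations, and on
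Laurent's diophantine theorem \cite{Lau}. Dimca, Hain and Papadima \cite{DHP} added unipotence for $g\ge 4$,
by showing that this variety consists of torsion characters, and then excluding the non-trivial ones
with a theorem of Putman \cite{P2}. Later the group $K_g$ itself was shown to be finitely generated, by
Ershov and He \cite{EH} for $g\ge 12$, and by Church, Ershov and Putman \cite{CEP} for $g\ge 4$.
The latter proof combines the Bieri--Neumann--Strebel invariant, the connectivity of a graph of bounding
pairs, and the Zariski density of $Sp_g(\Z)$ in $Sp_g(\mathbb{R})$.

The simplest earlier proof that we know, and the closest to ours, is due to Gaifullin \cite{G}.
He shows that $(K_g)_{\ab}$ is finitely generated for all $g\ge 3$; see also Pshenichnyi \cite{Ps}
for the derived group of $T_3$. Besides \eqref{eq:john}, his proof has four ingredients:
Johnson's theorem that $T_g$ is finitely generated \cite{J1}; the value of the Johnson homomorphism on bounding
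pair maps; a displacement property for subgroups of $A_g$, deduced from the irreducibility of the
$Sp_g(\C)$--module $A_g\otimes \C$; and a finiteness criterion for modules over Laurent polynomial rings,
proved by a double induction. By a separate argument, he obtains unipotence for a finite
index subgroup of $A_g$.

None of these four ingredients appears below. About mapping class groups we use only \eqref{eq:john},
the Birman exact sequence, and the fact that separating curves come in finitely many topological types.
The rest is a commutator identity and localization at a prime ideal. We work over $\Q$, as in
\cite{DP}, and we do not recover the integral results of \cite{EH, CEP, G}.

\subsection{Strategy of proof} \label{ssi2}

Suppose that $H_1(K_g,\Q)$ has a non-zero equivariant map to a vector space on which $T_g$ acts through a
character $\rho\ne 1$. Some separating twist $t$ must survive. Its centralizer $Z$ in $T_g$ fixes a non-zero
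vector, so $\rho$ is trivial on $Z$. A commutator identity then shows that all commutators of elements of $Z$ are
sent to zero. But a power of $t$ is a product of such commutators, because the unit tangent bundle of
a closed surface of genus at least $2$ has non-zero Euler number. So there is no such map.
Commutative algebra turns this into unipotence, and finite dimensionality follows.

Several of these ideas have a history. Studying the homology of an abelian cover one character at a time
goes back to Dwyer and Fried \cite{DF}, and is the framework of \cite{DP, DHP}. That the class of a twist
is fixed by the elements commuting with it is also the starting point of \cite{G}. The device of killing a twist
in a rational abelianization by means of a non-zero Euler class is Putman's \cite{P1, P2}, who applied it to
subgroups of finite index. What we add is the observation that the whole centralizer of a surviving twist lies in
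$\ker(\rho)$, which makes this device available for characters of any order. We also add the uniform
bound \eqref{eq:unif}, which takes the place of finite generation.

\section{Main general result} \label{sec:gen}

We write $[x,y]=xyx^{-1}y^{-1}$, and $G'$ for the derived group of a group $G$.
Theorem \ref{thm:main} is a special case of a statement about abstract groups.

\begin{thm}
\label{thm:gen}
Let $K\subseteq T$ be normal subgroups of a group $\G$, such that $A=T/K$ is finitely generated and abelian.
Assume that $K$ is generated by a set $S$ with the following properties.
\begin{enumerate}
\item \label{h1}
For each $s\in S$, there is an integer $n\ne 0$ with $s^n\in Z(s)'$, where $Z(s)$ is the centralizer of $s$ in $T$.
\item \label{h2}
The set $S$ is a finite union of conjugacy classes of $\G$.
\end{enumerate}
Then $H_1(K,\Q)$ is finite-dimensional, and it is annihilated by a power of the augmentation ideal of $\Q A$.
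\end{thm}

We prove this in Sections \ref{sec:comm} and \ref{sec:fin}, where its hypotheses are in force, and we apply it
in Section \ref{sec:tor}. The following notation is used throughout.

The group algebra $R=\Q A$ is a finitely generated commutative $\Q$--algebra, so it is Noetherian of finite
Krull dimension. Its augmentation ideal $I$ is maximal. Set $M=H_1(K,\Q)=K_{\ab}\otimes \Q$, and let
$\cl{k}\in M$ be the class of $k\in K$. The rule $x\cdot \cl{k}=\cl{xkx^{-1}}$, for $x\in T$, makes $M$ an
$R$--module, which is spanned over $\Q$ by the classes $\cl{s}$ with $s\in S$. We let $T$ act on
any $R$--module through $A$. Note that $T'\subseteq K$.

\section{Commutators and characters} \label{sec:comm}

For $u,x,y\in T$, the identity $[ux,y]=u[x,y]u^{-1}\,[u,y]$ and the identity $[y,x]=[x,y]^{-1}$ give
\begin{equation}
\label{eq:comm}
\cl{[ux,y]}=u\cdot \cl{[x,y]}+\cl{[u,y]} \quad \text{and} \quad \cl{[y,x]}=-\cl{[x,y]}\, .
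\end{equation}

\begin{lemma}
\label{lem:comm}
Let $f\colon M\to Q$ be an $R$--linear map, and suppose that $x,y\in T$ act trivially on $Q$.
Then $f(\cl{[x,y]})$ depends only on the cosets $xK$ and $yK$, and it is fixed by $T$.
\end{lemma}

\begin{proof}
For $k\in K$, \eqref{eq:comm} gives $\cl{[kx,y]}=\cl{[x,y]}+(1-y)\cdot\cl{k}$, and $f$ kills the last term.
So $x$ may be changed within its coset, and by antisymmetry so may $y$. For $z\in T$, we have
$z\cdot \cl{[x,y]}=\cl{[zxz^{-1},zyz^{-1}]}$. Since $T/K$ is abelian, conjugation by $z$ preserves both cosets,
which proves the second claim.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:key}
Let $Q$ be a vector space over a field $F\supseteq \Q$, on which $A$ acts through a non-trivial character
$\rho\colon A\to F^*$. Then every $R$--linear map $f\colon M\to Q$ is zero.
\end{lemma}

\begin{proof}
Suppose that $f(\cl{s})\ne 0$ for some $s\in S$. The group $Z(s)$ fixes this non-zero vector, and acts on $Q$ by scalars.
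Hence it acts trivially on $Q$. By Lemma \ref{lem:comm}, $f(\cl{[x,y]})$ is fixed by $T$ for all $x,y\in Z(s)$,
so it is zero, because $\rho\ne 1$. Thus the homomorphism $k\mapsto f(\cl{k})$ vanishes on $Z(s)'$. Hypothesis
\eqref{h1} now gives $nf(\cl{s})=0$ with $n\ne 0$, a contradiction.
\end{proof}

The trivial character is handled by the same two facts.

\begin{lemma}
\label{lem:coinv}
The vector space $M/IM$ is finite-dimensional.
\end{lemma}

\begin{proof}
All of $T$ acts trivially on $M/IM$. By Lemma \ref{lem:comm}, the commutator induces a map $A\times A\to M/IM$,
which is biadditive by \eqref{eq:comm}. The resulting linear map $A\otimes A\otimes \Q\to M/IM$ is onto, since
by hypothesis \eqref{h1} each $\cl{s}$ has a non-zero multiple which is a sum of classes of commutators.
\end{proof}

\section{Unipotence and finiteness} \label{sec:fin}

We do not yet know that $M$ is a finitely generated module, so Nakayama's lemma is not available.
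Hypothesis \eqref{h2} provides a substitute.

\begin{prop}
\label{prop:nil}
There is an integer $N\ge 1$ such that $I^NM=0$.
\end{prop}

\begin{proof}
Let $J_s\subseteq R$ be the annihilator of $\cl{s}$. Conjugation by $\gamma\in \G$ induces compatible automorphisms
of $R$ and $M$, so it carries $J_s$ onto $J_{\gamma s\gamma^{-1}}$. By hypothesis \eqref{h2}, there are therefore only
finitely many ideals $J_s$, up to automorphisms of $R$. An ideal of a Noetherian ring contains a power of its radical,
so a single integer $N\ge 1$ satisfies
\begin{equation}
\label{eq:unif}
\big(\sqrt{J_s}\,\big)^N\subseteq J_s \quad \text{for all } s\in S\, .
\end{equation}
It suffices to show that no prime ideal other than $I$ contains any $J_s$. Indeed, this gives
$I\subseteq \sqrt{J_s}$, and hence $I^N\cl{s}=0$, for all $s$.

Assume the contrary. Among the primes different from $I$ that contain at least one $J_s$, choose a minimal one, $\p$.
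As $I$ is maximal, no prime strictly contained in $\p$ contains any $J_s$. Consider the generators $\cl{s}/1$ of
the localization $M_{\p}$. If $J_s\not\subseteq \p$, then $\cl{s}/1=0$. If $J_s\subseteq \p$, then $\cl{s}/1\ne 0$, and
$\p R_{\p}$ is the only prime of $R_{\p}$ containing $J_sR_{\p}$. In this case
$\p R_{\p}=\sqrt{J_sR_{\p}}=\sqrt{J_s}\,R_{\p}$, so $\p^N$ kills $\cl{s}/1$, by \eqref{eq:unif}. Altogether,
$M_{\p}\ne 0$ and $\p^NM_{\p}=0$, which forces
\[
Q:=M_{\p}/\p M_{\p}\ne 0\, .
\]
Now $Q$ is a vector space over the residue field $F$ of $R_{\p}$, spanned by the image of $M$. The group $A$ acts on it
through the natural character $A\to F^*$, which is non-trivial since $I\not\subseteq \p$. This contradicts
Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:coinv}, $M=W+IM$ for a finite-dimensional subspace $W$. Iterating, and using
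Proposition \ref{prop:nil}, we get $M=RW+I^NM=RW$. Thus $M$ is a finitely generated module over
the finite-dimensional algebra $R/I^N$.
\end{proof}

\begin{remark}
\label{rk:fg}
If one is willing to use that $T$ is finitely generated, as the earlier proofs do for $T_g$, then
Lemma \ref{lem:key} alone suffices. In that case $K$ is normally generated in $T$ by finitely many elements, because $A$ is
finitely presented, so $M$ is a finitely generated $R$--module. For every prime $\p\ne I$, Lemma \ref{lem:key} gives
$M_{\p}=\p M_{\p}$, and Nakayama's lemma gives $M_{\p}=0$. Hence $I\subseteq \sqrt{\ann M}$, and both conclusions of
Theorem \ref{thm:gen} follow.
\end{remark}

\section{Separating twists in Torelli groups} \label{sec:tor}

It remains to check the hypotheses of Theorem \ref{thm:gen} for $K_g\subseteq T_g\subseteq \G_g$. We denote by $t_c$ the
Dehn twist about a curve $c$, and we quote two classical results. The first is the precise form of \eqref{eq:john};
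it is proved in \cite{J0, J2}, and another proof is given in \cite{P2}.

\begin{theorem}[Johnson]
\label{thm:john}
Let $g\ge 3$ and $H=H_1(\Sigma_g,\Z)$. The subgroup $K_g$ generated by the separating twists is the kernel of a
homomorphism from $T_g$ onto the finitely generated abelian group $\bigwedge^3H/H$.
\end{theorem}

The second is the Birman exact sequence for a boundary component \cite[\S 4.2.5]{FM}. Here $\Mod(X)$ is the mapping
class group of $X$, with the boundary fixed pointwise.

\begin{theorem}
\label{thm:birman}
Let $X$ be a compact oriented surface of genus $h\ge 2$ with one boundary component $c$, and let $\Sigma_h$ be obtained by
gluing a disc to $c$. The kernel of $\Mod(X)\to \G_h$ is isomorphic to the fundamental group of the unit tangent bundle
$U\Sigma_h$, in such a way that $t_c$ corresponds to the class of the fiber.
\end{theorem}

\begin{lemma}
\label{lem:twist}
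Let $c$ be an essential separating curve on $\Sigma_g$, with $g\ge 3$. Then a non-zero power of $t_c$ is a product of
commutators of elements of $T_g$ that commute with $t_c$.
\end{lemma}

\begin{proof}
One side $X$ of $c$ has genus $h\ge 2$. Let $D\cong \pi_1(U\Sigma_h)$ be the kernel in Theorem \ref{thm:birman}.
The circle bundle $U\Sigma_h$ has Euler number $2-2h$. So the fiber class $t_c$ is central in $D$, and lifts
$x_i,y_i\in D$ of the standard generators of $\pi_1(\Sigma_h)$ satisfy
\begin{equation}
\label{eq:euler}
[x_1,y_1]\cdots [x_h,y_h]=t_c^{\pm(2h-2)}\, .
\end{equation}
The group $D$ acts trivially on $H_1(X,\Z)$, since the inclusion $X\subseteq \Sigma_h$ is an isomorphism on $H_1$.
If $Y$ is the other side of $c$, then $H_1(\Sigma_g,\Z)=H_1(X,\Z)\oplus H_1(Y,\Z)$. Therefore extension by the identity on $Y$
maps $D$ into $T_g$, and the image of \eqref{eq:euler} is the required relation.
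\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the set of twists about essential separating curves. It generates $K_g$, and $T_g/K_g$ is finitely generated
and abelian by Theorem \ref{thm:john}. Hypothesis \eqref{h1} is Lemma \ref{lem:twist}. By the classification of surfaces,
the $\G_g$--orbit of a separating curve is determined by the genera of its two sides. Since
$\gamma t_c\gamma^{-1}=t_{\gamma(c)}$, the set $S$ is a union of $\lfloor g/2\rfloor$ conjugacy classes, which gives
hypothesis \eqref{h2}. By Theorem \ref{thm:gen}, $H_1(K_g,\Q)$ is finite-dimensional, and $T_g$ acts unipotently on it.

Finally, let $K_g\subseteq G\subseteq T_g$. In the exact sequence
\[
H_1(K_g,\Q)\longrightarrow H_1(G,\Q)\longrightarrow (G/K_g)\otimes \Q\to 0\, ,
\]
both outer terms are finite-dimensional, since $G/K_g$ is a subgroup of $A_g$. Hence so is the middle one.
\end{proof}

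\begin{thebibliography}{00}

\bibitem{CEP} T.~Church, M.~Ershov, A.~Putman,
{\em On finite generation of the Johnson filtrations},
J. Eur. Math. Soc. \textbf{24} (2022), no.~8, 2875--2914.

\bibitem{DHP} A.~Dimca, R.~Hain, S.~Papadima,
{\em The abelianization of the Johnson kernel},
J. Eur. Math. Soc. \textbf{16} (2014), no.~4, 805--822.

\bibitem{DP} A.~Dimca, S.~Papadima,
{\em Arithmetic group symmetry and finiteness properties of Torelli groups},
Ann. of Math. \textbf{177} (2013), no.~2, 395--423.

\bibitem{DF} W.~G.~Dwyer, D.~Fried,
{\em Homology of free abelian covers. \textup{I}},
Bull. London Math. Soc. \textbf{19} (1987), no.~4, 350--352.

\bibitem{EH} M.~Ershov, S.~He,
{\em On finiteness properties of the Johnson filtrations},
Duke Math. J. \textbf{167} (2018), no.~9, 1713--1759.

\bibitem{FM} B.~Farb, D.~Margalit,
{\em A primer on mapping class groups},
Princeton Math. Series, vol.~49, Princeton Univ. Press, Princeton, NJ, 2012.

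\bibitem{G} A.~A.~Gaifullin,
{\em Finite generation of abelianizations of the genus $3$ Johnson kernel and the commutator subgroup
of the Torelli group for $\mathrm{Out}(F_3)$}, preprint (2025), arXiv:2507.20710.

\bibitem{H} R.~Hain,
{\em Infinitesimal presentations of the Torelli groups},
J. Amer. Math. Soc. \textbf{10} (1997), no.~3, 597--651.

\bibitem{J0} D.~Johnson,
{\em An abelian quotient of the mapping class group $\mathcal{I}_g$},
Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{J1} D.~Johnson,
{\em The structure of the Torelli group \textup{I}: A finite set of generators for $\mathcal{I}$},
Ann. of Math. \textbf{118} (1983), 423--442.

\bibitem{J2} D.~Johnson,
{\em The structure of the Torelli group \textup{II}: A characterization of the group generated by twists
on bounding curves}, Topology \textbf{24} (1985), no.~2, 113--126.

\bibitem{Lau} M.~Laurent,
{\em \'Equations diophantiennes exponentielles},
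Invent. Math. \textbf{78} (1984), no.~2, 299--327.

\bibitem{Me} G.~Mess,
{\em The Torelli groups for genus $2$ and $3$ surfaces},
Topology \textbf{31} (1992), no.~4, 775--790.

\bibitem{Ps} N.~Pshenichnyi,
{\em The commutator subgroup of the Torelli group of a genus-three surface has finitely generated
abelianization}, preprint (2026), arXiv:2611.24813.

\bibitem{P1} A.~Putman,
{\em A note on the abelianizations of finite-index subgroups of the mapping class group},
Proc. Amer. Math. Soc. \textbf{138} (2010), no.~2, 753--758.

\bibitem{P2} A.~Putman,
{\em The Johnson homomorphism and its kernel},
J. Reine Angew. Math. \textbf{735} (2018), 109--141.

\end{thebibliography}

\end{document}
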